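\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pc}{P_{\rm c}}
\newcommand{\DD}{{\bf D}_0}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\begin{flushleft}
{\Large\bf MOURRE THEORY FOR TIME-PERIODIC MAGNETIC FIELDS WITH SINGULAR AND GROWING POTENTIALS}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a charged particle in a time-periodic magnetic field whose Hill discriminant satisfies $D^2>4$. We prove a Mourre estimate, a uniform resolvent estimate and a propagation estimate for potentials which may have Coulomb singularities, a rough part of logarithmic decay and a part growing like $o(|x|^2)$. The monodromy operator has finitely many eigenvalues and no singular continuous spectrum. We also show that eigenvalues can occur for compactly supported potentials, and that $D^2>4$ is necessary for our class.
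\end{abstract}

\begin{flushleft}
{\em Keywords:} Mourre theory, Floquet Hamiltonian, Hill's equation, scattering theory
\end{flushleft}

\section{Introduction}

The commutator method of Mourre \cite{Mo} is a standard way to exclude singular continuous spectrum. Kawamoto \cite{Ka1} brought it to time-periodic magnetic fields, and left Coulomb potentials and propagation estimates open. We treat both, and we examine how far the conclusions can be strengthened.

A particle of charge $q\ne0$ moves in $\R^2$ under the field $(0,0,B(t))$, where $B\in L^\infty(\R)$ is real and $T$-periodic. We rescale $x$ so that the mass is $1$. In the symmetric gauge the Hamiltonians on $L^2=L^2(\R^2)$ are
\[
H_0(t)=\tfrac12p^2+\tfrac12\omega(t)^2x^2-\omega(t)L,\qquad H(t)=H_0(t)+V(x),
\]
where $\omega=qB/2$ and $L=x_1p_2-x_2p_1$. Let $U_0(t,s)$ and $U(t,s)$ be their propagators, and let $M_0=U_0(T,0)$ and $M=U(T,0)$ be the monodromy operators. If $M=e^{-iTH_F}$, the Floquet Hamiltonian $\hat H=-i\partial_t+H(t)$ on $L^2(\R/T{\bf Z};L^2)$ is unitarily equivalent to $\bigoplus_{n\in{\bf Z}}(H_F+2\pi n/T)$. We therefore state spectral results for $M$.

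The free motion is governed by Hill's equation
\begin{equation}\label{hill}
\zeta''+\omega(t)^2\zeta=0 .
\end{equation}
Let $\zeta_1,\zeta_2$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $t=0$. The discriminant is $D=\zeta_1(T)+\zeta_2'(T)$. When $D^2>4$, a free particle escapes exponentially fast.

Korotyaev \cite{Ko} proved asymptotic completeness under further restrictions on the field. Adachi and Kawamoto \cite{AK} proved it for pulsed fields and $V=O(|x|^{-\gamma})$, $\gamma>0$. In \cite{Ka1} it is assumed that $D^2>4$, that $\zeta_2(T)\neq0$, and that $V\in C^2$ decays like a power together with its first two derivatives. A Mourre estimate then shows that the point spectrum is at most countable and that there is no singular continuous spectrum. The strongest later result known to us is \cite{Ka2}. For the same fields it gives a resolvent estimate, absence of singular continuous spectrum and completeness for bounded continuous $V\in L^\kappa$, $2<\kappa<\infty$. A remark there allows singularities in $L^\kappa$ with $\kappa>2$, which still excludes $1/|x|$.

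Our hypotheses are as follows, with $\J x=(1+x^2)^{1/2}$.

\begin{Ass}\label{A1}
$D^2>4$.
\end{Ass}

\begin{Ass}\label{A2}
$V=V_1+V_2+W$ with real summands. There are $\kappa\in(1,\infty)$ and a nonincreasing $h:[1,\infty)\to(0,\infty)$ with $\int_1^\infty h(r)\,dr/r<\infty$ such that
\begin{enumerate}
\item[(i)] $V_1\in L^\kappa(\R^2)$ has compact support;
\item[(ii)] $V_2$ is measurable and $|V_2(x)|\le h(\J x)$;
\item[(iii)] $W\in C^2$, $\nabla W(x)=o(|x|)$ as $|x|\to\infty$, and $|\nabla^2W(x)|\le\J x^2h(\J x)$.
\end{enumerate}
\end{Ass}

This class contains the potentials of \cite{AK,Ka1}, finite sums of Coulomb potentials, $\log|x|$, and $|x|^\alpha$ for $-2<\alpha<2$. It contains every bounded potential which is $O((\log|x|)^{-1-\ep})$, and every $V\in C^2$ with $\nabla^2V\to0$.

Put $\Lambda=(p^2+x^2)^{1/2}$, and let $\Sigma^s$ be the space with norm $\|u\|_s=\|\Lambda^su\|$. For $j\ge0$ let $P_j$ be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$. It has finite rank. We use the spaces of Agmon--H\"ormander type with norms
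\[
\|f\|_{\cB}=\sum_j\|P_jf\|,\qquad \|u\|_{\cB^*}=\sup_j\|P_ju\| .
\]
Let $\one_k$ be the indicator function of $\{2^k\le\J x<2^{k+1}\}$, and let $\Pc$ be the projection onto the continuous subspace of $M$.

\begin{Thm}\label{T1}
Suppose Assumptions \ref{A1} and \ref{A2}. There are $c,\delta>0$, a compact operator $K$ on $L^2$, and a $T$-periodic family $\mathscr A(t)$ of operators which depend only on $\omega$ and are essentially selfadjoint on $\mathscr S(\R^2)$, such that $M\Sigma^\delta=\Sigma^\delta$ and
\[
M^*\mathscr A(0)M-\mathscr A(0)\ge c-K\quad\text{as forms on }\Sigma^\delta .
\]
If $V_1=V_2=0$, then also $i[\hat H,\mathscr A]=\partial_t\mathscr A+i[H(t),\mathscr A(t)]\ge c-K$ on $\mathscr S(\R^2)$ for a.e.\ $t$.
\end{Thm}

The operator $K(\hat H-i)^{-1}$ is compact, since it is Hilbert--Schmidt when $K$ has finite rank. So the last inequality is a Mourre estimate of the type in \cite{Ka1}, valid at every quasi-energy.

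\begin{Thm}\label{T2}
Suppose Assumptions \ref{A1} and \ref{A2}.
\begin{enumerate}
\item[(1)] $M$ has finitely many eigenvalues, counted with multiplicity, and no singular continuous spectrum.
\item[(2)] $\|(M-\mu)^{-1}\Pc f\|_{\cB^*}\le C\|f\|_{\cB}$ for all $\mu\in{\bf C}$ with $|\mu|\ne1$.
\item[(3)] $\displaystyle\sup_{k\ge0}\int_\R\|\one_kU(t,0)\Pc u\|^2dt\le C\|u\|^2$.
\item[(4)] If $W=0$, the wave operators $\mbox{s-}\lim_{t\to\pm\infty}U(0,t)U_0(t,0)$ exist and have range ${\rm Ran}\,\Pc$.
\end{enumerate}
\end{Thm}

By (3), a scattering state spends a time $O(\log r)$ in the disc of radius $r$. A potential in $L^\kappa$ may consist of sparse bumps and need not satisfy Assumption \ref{A2}. The next theorem covers such potentials, including all those of \cite{Ka2}.

\begin{Thm}\label{T3}
Suppose Assumption \ref{A1}, and let $V\in L^\kappa(\R^2)$ be real, $1<\kappa<\infty$. Then (1) and (4) of Theorem \ref{T2} hold, and $\int_\R\||V|^{1/2}U(t,0)\Pc u\|^2dt\le C\|u\|^2$.
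\end{Thm}

Since the free particle escapes so fast, one may expect the spectrum to be purely absolutely continuous. This is false, even under the hypotheses of \cite{Ka1}.

\begin{Thm}\label{T4}
For every integer $n\ge2$ there are a compactly supported radial $V\in C^n(\R^2)$, a period $T$ and a $T$-periodic $B\in C^n(\R)$ such that $D^2>4$, $\zeta_2(T)\ne0$, and $M$ has an eigenvalue.
\end{Thm}

Nor can the range of fields be enlarged.

\begin{Thm}\label{T5}
If $D^2\le4$, there is a radial $V\in C^\infty(\R^2)$ with $\nabla^2V\to0$ at infinity for which $M$ has no absolutely continuous spectrum. Hence Theorem \ref{T2}(1) holds for every $V$ satisfying Assumption \ref{A2} if and only if $D^2>4$.
\end{Thm}

\begin{Rem}
In (iii), $o(|x|)$ cannot be replaced by $O(|x|)$: for suitable $\ep$, the potential $\ep x^2/2$ makes Hill's equation stable and the spectrum pure point. We do not settle the case $D^2=4$ for decaying potentials. We also do not know whether the integrability of $h(r)/r$ is necessary, or whether Theorem \ref{T4} holds with $V\in C_0^\infty$.
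\end{Rem}

The conjugate operator of \cite{Ka1} comes from the repulsive Hamiltonians of \cite{BCHM}. Ours is a sum of bounded escape functions, one for each dyadic scale. They are constant near the stable and unstable directions, as in the theory of hyperbolic flows \cite{FS}, and this is what allows $W$ to grow. We derive the resolvent estimate directly from commutator inequalities, in the spirit of \cite{Ge}. Theorem \ref{T3} builds on the dispersive argument of \cite{Ko,Ka2}. Theorem \ref{T4} treats the field as a control and adapts the method of Beauchard and Laurent \cite{BL}. Exceptional periodic forcings with bound states were found for a point interaction in \cite{CCLR}.

\section{Hill's equation}

Below, $I$ is an interval of length at most $T$ containing the initial time $s$, and $L^bL^r=L^b(I;L^r(\R^2))$. Put $\zeta(t,s)=\zeta_1(s)\zeta_2(t)-\zeta_2(s)\zeta_1(t)$. The metaplectic operator $U_0(t,s)$ preserves every $\Sigma^a$, and Mehler's formula gives (see \cite[\S2]{Ka2})
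\begin{equation}\label{disp}
\|U_0(t,s)\|_{L^1\to L^\infty}\le C|\zeta(t,s)|^{-1}.
\end{equation}
Since $|\zeta(t,s)|\ge|t-s|/2$ for small $|t-s|$, the $TT^*$ argument \cite{KT} yields
\begin{equation}\label{str}
\|U_0(t,s)u\|_{L^bL^r}\le C\|u\|,\qquad 1/b+1/r=1/2,\quad 2<b<\infty .
\end{equation}

Now let $D^2>4$, and define $\lambda>0$ by $2\cosh\lambda T=|D|$. There are real independent solutions of \eqref{hill} with $\zeta_\pm(t+T)=({\rm sgn}\,D)e^{\pm\lambda T}\zeta_\pm(t)$. For $z=(x,\xi)\in\R^4$ put
\[
X=e^{\lambda t}(\zeta_-'x-\zeta_-\xi),\quad Y=e^{-\lambda t}(\zeta_+'x-\zeta_+\xi),\quad Q=|X|^2-|Y|^2,\quad \rho=|X|^2+|Y|^2 .
\]
The quadratic forms $Q,\rho$ are $T$-periodic and Lipschitz in $t$, and invariant under simultaneous rotations of $x$ and $\xi$. The Wronskian of $\zeta_\pm$ is a nonzero constant, so $C^{-1}|z|^2\le\rho\le C|z|^2$. With $\DD=\partial_t+\xi\cdot\nabla_x-\omega^2x\cdot\nabla_\xi$ we have
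\begin{equation}\label{flow}
\DD X=\lambda X,\quad \DD Y=-\lambda Y,\quad \DD Q=2\lambda\rho,\quad \DD\rho=2\lambda Q .
\end{equation}
Let $a^w$ denote the Weyl quantization of $a$. If $a$ is rotation invariant, then $[L,a^w]=0$ and
\begin{equation}\label{weyl}
\partial_ta^w+i[H_0(t),a^w]=(\DD a)^w .
\end{equation}

In particular $S=(|X|^2)^w|_{t=0}$ satisfies $M_0^*SM_0=e^{2\lambda T}S$, and $S$ is unitarily equivalent to a positive multiple of $x^2$. The spectral measure of $S$ in an eigenvector of $M_0$ would be a nonzero finite measure on $(0,\infty)$ invariant under a dilation. Hence $M_0$ has no eigenvalues.

\section{Relative compactness of the perturbation}

In this section $D$ is arbitrary, and we only assume of $W$ that it is $C^1$ with $|\nabla W|\le C\J x$. Put $H_W=H_0+W$.

\begin{Lem}\label{L1}
$H_W$ has a unitary propagator $U_W(t,s)$, which is bounded on $\Sigma^{\pm1}$ uniformly for $|t-s|\le T$. For $u(t)=U_W(t,s)u_0$ and $r\ge1$,
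\begin{equation}\label{smooth}
\int_I\!\int_{|x|\le r}|\nabla u|^2\le Cr\|u_0\|\|u_0\|_1,\qquad
\int_I\!\int_{|x|\le r}|u|^2\le Cr\|u_0\|\|u_0\|_{-1}.
\end{equation}
If $W_n\to W$ locally uniformly and $|\nabla W_n|\le C\J x$, then $U_{W_n}(t,s)\to U_W(t,s)$ strongly.
\end{Lem}

\begin{proof}
First let $W\in C_0^\infty$, so that $U_W$ preserves $\mathscr S$. The constants will depend on $W$ only through $\sup|\nabla W|/\J x$. The operator
\[
i[H_W,\Lambda^2]=(1-\omega^2)(x\cdot p+p\cdot x)-(p\cdot\nabla W+\nabla W\cdot p)
\]
is bounded from $\Sigma^1$ to $\Sigma^{-1}$. Gronwall's inequality and duality give the bounds on $\Sigma^{\pm1}$.

Put $\varphi=(r^2+x^2)^{1/2}$ and use the Morawetz multiplier $\mathsf m=\frac12(\nabla\varphi\cdot p+p\cdot\nabla\varphi)$. Then
\[
i[H_W,\mathsf m]=p\cdot(\nabla^2\varphi)p-\tfrac14\Delta^2\varphi-\nabla\varphi\cdot(\omega^2x+\nabla W),\qquad\nabla^2\varphi\ge r^2\varphi^{-3}.
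\]
So a solution of $(i\partial_t-H_W)v=f$ satisfies
\[
\int_I\!\int_{|x|\le r}|\nabla v|^2\le Cr\sup_I\,(\|v\|+\|f\|)\|v\|_1 .
\]
The choice $v=u$ proves the first estimate in \eqref{smooth}. Next take $v=v_l=p_l\Lambda^{-2}u$. Then
\[
f=[p_l,H_W]\Lambda^{-2}u-p_l\Lambda^{-2}[\Lambda^2,H_W]\Lambda^{-2}u,
\]
so $\|v\|+\|f\|\le C\|u\|_{-1}$ and $\|v\|_1\le C\|u\|$. The second estimate follows, because $u=\sum_lp_lv_l+x^2\Lambda^{-2}u$ and $\|x^2\Lambda^{-2}u\|_{L^2(|x|\le r)}^2\le Cr\|u\|\|u\|_{-1}$.

Approximate a general $W$ by $W_n\in C_0^\infty$ as in the statement. For $u_0\in\Sigma^1$ the solutions are bounded in $L^\infty(I;\Sigma^1)\cap{\rm Lip}(I;\Sigma^{-1})$, hence precompact in $C(I;L^2)$. Every limit solves the equation for $W$. Solutions in this class conserve the $L^2$ norm, so they are unique. This defines $U_W$, and the estimates pass to the limit. The same argument proves the last assertion.
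\end{proof}

\begin{Lem}\label{L2}
There are $b\in(2,\infty)$ and $\delta\in(0,1/2)$ such that, with $w_\pm=\J x^{\pm\delta}+|V_1|^{1/2}$,
\[
\|w_\pm U_W(t,s)u\|_{L^bL^2}\le C\|u\|_{\pm\delta}.
\]
\end{Lem}

\begin{proof}
Let $u=P_ku$ and $\|u\|=1$. Choose $\chi\in C_0^\infty$ equal to $1$ on ${\rm supp}\,V_1$, and put $v=\chi U_Wu$ and $f=(i\partial_t-H_0)v$. By \eqref{smooth}, $\|v\|_{L^2L^2}\le C2^{-k/2}$ and $\|f\|_{L^2L^2}\le C2^{k/2}$.

As in \cite{BGT}, divide $I$ into intervals $J$ of length $2^{-k}T$ (we may assume $|I|=T$). On each $J$ apply \eqref{str} and Duhamel's formula, starting from a time at which $\|v\|^2$ is at most its mean over $J$. For each pair $(b_1,r_1)$ as in \eqref{str},
\[
\|v\|_{L^{b_1}(J;L^{r_1})}\le C2^{k/2}\|v\|_{L^2(J;L^2)}+C2^{-k/2}\|f\|_{L^2(J;L^2)} .
\]
Since $b_1>2$, summing the squares gives $\|v\|_{L^{b_1}L^{r_1}}\le C$. Choose $r_1>r:=2\kappa/(\kappa-1)$ and interpolate with the $L^2L^2$ bound. We obtain $b>2$ and $\theta>0$ with
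\[
\||V_1|^{1/2}U_Wu\|_{L^bL^2}\le C\|v\|_{L^bL^r}\le C2^{-\theta k}.
\]
For $\delta<\theta$, summation over $k$ gives the estimate for the weight $|V_1|^{1/2}$.

For the same $u$ we have $\|\one_lU_Wu\|_{L^2L^2}\le C2^{-|k-l|/2}$. This follows from \eqref{smooth} if $l\le k$, and from the bound on $\Sigma^1$ if $l>k$. Interpolation with unitarity gives $\|\one_lU_Wu\|_{L^bL^2}\le C2^{-|k-l|/b}$. For general $u$ and $\delta<1/b$, the inequalities of Minkowski and Young give
\[
\|\J x^{\pm\delta}U_Wu\|_{L^bL^2}^2\le C\sum_l\Big(\sum_k2^{\pm\delta l-|k-l|/b}\|P_ku\|\Big)^2\le C\|u\|_{\pm\delta}^2 .\qedhere
\]
\end{proof}

We now construct $U$. Put $\mathcal If(t)=\int_s^tU_W(t,\tau)f(\tau)d\tau$. The Christ--Kiselev lemma \cite{CK} states that if an integral operator in $t$ is bounded from $L^{b'}$ to $L^b$ with $b'<b$, then so is its retarded part. Together with Lemma \ref{L2} and its dual, it gives
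\[
\sup_I\|\mathcal I(w_\mp f)\|_{\pm\delta}+\|w_\pm\mathcal I(w_\mp f)\|_{L^bL^2}\le C\|f\|_{L^{b'}L^2}.
\]
We have $|V_1+V_2|\le Cw_+w_-$ and $\|f\|_{L^{b'}L^2}\le|I|^{1-2/b}\|f\|_{L^bL^2}$. Hence the equation
\[
u=U_Wu_0-i\mathcal I((V_1+V_2)u)
\]
is solved by contraction in the norm $\|w_\pm u\|_{L^bL^2}$ on short intervals. We write $u(t)=U(t,s)u_0$. If $V_1$ is truncated at height $n$, the corresponding solutions converge to $u$ by dominated convergence. So $U(t,s)$ is a strong limit of unitary propagators, and is itself one. By iteration,
\begin{equation}\label{Ubound}
\sup_I\|U(t,s)u\|_{\pm\delta}+\|w_\pm U(t,s)u\|_{L^bL^2}\le C\|u\|_{\pm\delta}.
\end{equation}

We measure the size of $u$ at the scale $2^k$ by
\[
n_k(u)^2=\sum_l4^{-\delta|l-k|}\|P_lu\|^2 .
\]
Then $\sup_kn_k(u)$ is equivalent to $\|u\|_{\cB^*}$. Splitting $u$ at $l=k$ shows that, uniformly in $k$,
\begin{equation}\label{split}
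n_k(u)\asymp\inf\{2^{-\delta k}\|u'\|_\delta+2^{\delta k}\|u''\|_{-\delta}:u=u'+u''\}.
\end{equation}
Consequently an operator bounded on both $\Sigma^\delta$ and $\Sigma^{-\delta}$ is bounded for every $n_k$, uniformly in $k$. This applies to $U(t,s)$ and $U_W(t,s)$. From \eqref{Ubound} and \eqref{split} we also get
\begin{equation}\label{shell}
\|\one_kU(t,s)u\|_{L^2L^2}\le Cn_k(u),\qquad\||V_1|^{1/2}U(t,s)u\|_{L^2L^2}\le Cn_0(u),
\end{equation}
and the same bounds for $U_W$.

Put $\eta_k=\max_{l\le k}2^{-\delta(k-l)/2}h(2^l)$. This sequence is nonincreasing and summable, $2^{\delta k/2}\eta_k$ is nondecreasing, and $h(\J x)\le\eta_k$ for $\J x\ge2^k$. In particular $k\eta_k\to0$ and $2^{-k}\le C\eta_k$. Duhamel's formula and \eqref{shell} give
\begin{equation}\label{compact}
|((U(t,0)-U_W(t,0))u,v)|\le C\sum_k\eta_kn_k(u)n_k(v),\qquad0\le t\le T .
\end{equation}
Since $\eta_k\to0$, the operator $U(t,0)-U_W(t,0)$ is compact.

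\section{Mourre theory}

We now suppose Assumptions \ref{A1} and \ref{A2}. All constants and symbol bounds are uniform in $j,k,t$. Let $\Gamma^\mu$ be the class of symbols with $|\partial^\alpha a|\le C_\alpha\J z^{\mu-|\alpha|}$. For such symbols $a^w$ maps $\Sigma^s$ to $\Sigma^{s-\mu}$ \cite[Ch.~IV]{Sh}. Let $S_k\subset\Gamma^0$ be the class with $|\partial^\alpha a|\le C_{\alpha,N}2^{-k|\alpha|}\J{2^{-k}z}^{-N}$ for all $\alpha,N$. We use two facts from the semiclassical calculus with parameter $4^{-k}$ \cite[Ch.~7, 8]{DS}:
\begin{itemize}
\item if $a,a'\in S_k$, the symbol of $a^wa'^w$ lies in $aa'+4^{-k}S_k$;
\item if $f\in C_0^\infty(0,\infty)$, the symbol of $f(2^{-k}\Lambda)$ lies in $f(2^{-k}|z|)+4^{-k}S_k$.
\end{itemize}

\subsection{The conjugate operator}

Choose a real $\gamma\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Put $R_j=C_02^j$, with $C_0$ so large that $\rho\le R_j^2/4$ for $|z|\le2^{j+2}$. Define
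\[
s_j=\frac{Q}{R_j^2+\rho},\qquad g_j=\int_0^{s_j}\gamma(s)^2ds,\qquad G_j(t)=g_j(t,\cdot)^w,\qquad\mathscr A(t)=\sum_{j\ge0}G_j(t).
\]
By \eqref{flow} and $|s_j|\le\rho/(R_j^2+\rho)$,
\begin{equation}\label{beta}
\beta_j:=\DD s_j=2\lambda\Big(\frac{\rho}{R_j^2+\rho}-s_j^2\Big)\ge\frac{\lambda\rho}{R_j^2+\rho}\qquad\text{where }|s_j|\le\tfrac12 .
\end{equation}
The symbols $s_j,g_j$ and their $t$-derivatives satisfy
\[
|\partial_z^\alpha a|\le C_\alpha\J z^{2-|\alpha|}(4^j+\J z^2)^{-1}.
\]
So $g_j$ is bounded in $\Gamma^0$, and $4^{\delta j}g_j$ is bounded in $\Gamma^{2\delta}$. Thus $\|G_j\|_{\Sigma^\delta\to\Sigma^{-\delta}}\le C4^{-\delta j}$. By \eqref{split}, $\|G_ju\|_{-\delta}\le C2^{-\delta j}n_j(u)$. Therefore
\begin{equation}\label{Gn}
n_k(G_ju)\le Cn_k(u)\ \text{ for all }k,\qquad n_k(G_ju)\le C2^{-\delta(j-k)}n_j(u)\ \text{ for }k<j .
\end{equation}
The symbol of $\mathscr A(t)$ is real and lies in $\Gamma^\mu$ for every $\mu>0$. Nelson's commutator theorem with $\Lambda^2$ \cite[Thm.~X.37]{RS} shows that $\mathscr A(t)$ is essentially selfadjoint on $\mathscr S$.

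\subsection{The commutator with $W$}

We write $E=O_k(\ep)$ if $|(Eu,v)|\le C\ep\,n_k(u)n_k(v)$. A sufficient condition is
\begin{equation}\label{four}
\|\Lambda^{\pm1}E\|+\|E\Lambda^{\pm1}\|\le C\ep2^{\pm k}\quad\text{for both signs}.
\end{equation}
Indeed, then $\|P_lEP_{l'}\|\le C\ep2^{-|l-k|/2-|l'-k|/2}$, and $\delta<1/2$.

Fix $\chi\in C_0^\infty(\R^2)$ equal to $1$ on $\{|x|\le2\}$, and put
\[
F_k(x)=\chi(2^{-k}x)\nabla W(x),\qquad F(x,y)=\int_0^1\nabla W(y+\theta(x-y))\,d\theta .
\]
Then $\|F_k\|_{L^\infty}=o(2^k)$. The properties of $\eta_k$ give
\begin{equation}\label{hess}
|\nabla^2W(x)|+|\nabla F_k(x)|\le C\eta_k\J x(2^k+\J x).
\end{equation}
In particular $\|\nabla F_k\|_{L^\infty}\le C4^k$, so \eqref{four} shows that
\begin{equation}\label{rem}
a^w=O_k(2^k),\qquad F_ka^w=O_k(4^k)\qquad\text{for }a\in S_k .
\end{equation}

\begin{Lem}\label{L3}
Let $a\in S_k$ be supported in $\{|z|\le2^{k+1}\}$, and let $K_a$ be the kernel of $a^w$. The operators with kernels $(F(x,y)-F_k(x))K_a(x,y)$ and $(F_k(x)-F_k(y))K_a(x,y)$ are $O_k(2^k\eta_k)$.
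\end{Lem}

\begin{proof}
Put $m=1+2^k|x-y|$ and $\ell=\min(\J x,\J y)$. Then $|\partial^\alpha K_a|\le C2^{(2+|\alpha|)k}m^{-N}$ for every $N$. On the support of $K_a$ we have $|x+y|\le2^{k+2}$. Hence $F_k=\nabla W$ at $(x+y)/2$, and every $x'$ on the segment $[x,y]$ satisfies $\J{x'}\le\ell m$ and $\J{x'}\le C2^km$.

Let $\Phi$ be either of the two factors multiplying $K_a$. Comparing each term of $\Phi$ with $\nabla W((x+y)/2)$ and using \eqref{hess}, we get $|\Phi|+2^{-k}|\nabla\Phi|\le C\eta_k\ell m^3$ on the support of $K_a$. Schur's test now gives, for the operator $E$ and for its adjoint,
\[
\|\J x^{-1}E\|\le C\eta_k,\qquad\|xE\|+\|\nabla E\|\le C4^k\eta_k .
\]
This implies \eqref{four} with $\ep=2^k\eta_k$.
\end{proof}

All error terms will be bounded by
\[
\cE_j(u)=\sum_k2^{-\delta(j-k)_+}\eta_k\,n_k(u)^2 .
\]

\begin{Prop}\label{P1}
For $u\in\mathscr S$ and a.e.\ $t$,
\[
((\partial_tG_j+i[H_W,G_j])u,u)\ge c\|P_ju\|^2-C\cE_j(u).
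\]
\end{Prop}

\begin{proof}
We drop the index $j$ from $s_j,g_j,\beta_j$, and put $\sigma_k=4^{-(j-k)_+}$. Take a smooth dyadic partition $\sum_{k\ge0}\psi_k(z)^2=1$, with $\psi_0$ supported in $\{|z|\le2\}$ and $\psi_k$ in $\{2^{k-1}\le|z|\le2^{k+1}\}$ for $k\ge1$. Put $d_k=\psi_k^2\nabla_\xi g\in\sigma_k2^{-k}S_k$, and let $T_k$ have the kernel $F(x,y)\cdot K_{d_k}(x,y)$.

We have $W(x)-W(y)=(x-y)\cdot F(x,y)$ and $(x-y)K_a=iK_{\nabla_\xi a}$. Together with \eqref{weyl}, this gives
\begin{equation}\label{sum}
\partial_tG_j+i[H_W,G_j]=\sum_k\big((\psi_k^2\DD g)^w-T_k\big)
\end{equation}
as forms on $\mathscr S$. To justify the sum, first replace $g$ in $[W,g^w]$ by $g\sum_{k\le N}\psi_k^2$. The extra term $E$, in which $\nabla_\xi$ falls on the cutoff, satisfies $\|\J x^{-1}E\|\le C2^{-N}$ by Schur's test. By Lemma \ref{L3},
\[
T_k=F_k\cdot d_k^w+O_k(\sigma_k\eta_k).
\]

Let $k\ge1$. By \eqref{beta}, $\beta\asymp\sigma_k$ where $|z|\asymp2^k$ and $|s|\le1/2$. Hence
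\[
a_k=\psi_k\gamma(s)\beta^{1/2}\in\sigma_k^{1/2}S_k,\qquad b_k=\tilde\psi_k\tilde\gamma(s)\beta^{-1}\nabla_\xi s\in2^{-k}S_k .
\]
Here $\tilde\psi_k$ is a dyadic cutoff equal to $1$ on ${\rm supp}\,\psi_k$, and $\tilde\gamma\in C_0^\infty(-\frac12,\frac12)$ equals $1$ on ${\rm supp}\,\gamma$. These symbols satisfy $\psi_k^2\DD g=a_k^2$ and $d_k=a_kb_ka_k$. By the composition formula, \eqref{rem} and $2^{-k}\le C\eta_k$,
\[
(a_k^2)^w=(a_k^w)^2+O_k(\sigma_k\eta_k),\qquad F_k\cdot d_k^w=F_k\cdot a_k^wb_k^wa_k^w+O_k(\sigma_k\eta_k).
\]
Lemma \ref{L3} gives $[F_k,a_k^w]=O_k(\sigma_k^{1/2}2^k\eta_k)$, and $n_k(b_k^wa_k^wu)\le C2^{-k}\sigma_k^{1/2}n_k(u)$. Therefore the $k$th term of \eqref{sum} equals
\[
a_k^w\,(1-F_k\cdot b_k^w)\,a_k^w+O_k(\sigma_k\eta_k).
\]

Since $\|F_k\|_{L^\infty}=o(2^k)$, there is $k_0\ge1$, independent of $j$ and $t$, such that $\|F_k\cdot b_k^w\|\le1/2$ for $k\ge k_0$. By \eqref{rem}, the finitely many terms with $k<k_0$ are $O_k(\sigma_k\eta_k)$. So the form \eqref{sum} is at least
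\[
\tfrac12\sum_{k\ge k_0}\|a_k^wu\|^2-C\cE_j(u).
\]

If $j\le k_0$, then $\|P_ju\|^2\le C\eta_jn_j(u)^2\le C\cE_j(u)$ and we are done. Otherwise choose $f\in C_0^\infty(\frac12,4)$ equal to $1$ on $[1,2]$. On the support of $f(2^{-j}|z|)$ we have $\sum_{k=j-1}^{j+2}a_k^2=\beta\ge c$. So $f(2^{-j}|z|)=\sum_{k=j-1}^{j+2}c_ka_k$ with $c_k\in S_j$, and
\[
f(2^{-j}\Lambda)=\sum_{k=j-1}^{j+2}c_k^wa_k^w+r^w,\qquad r\in4^{-j}S_j .
\]
Applying \eqref{rem} to $(r^w)^*r^w$, we get $\|P_ju\|^2\le C\sum_{k\ge k_0}\|a_k^wu\|^2+C\eta_jn_j(u)^2$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

From now on $G_j$ means $G_j(0)=G_j(T)$.

\begin{Prop}\label{P2}
For $u\in L^2$,
\[
c\int_0^T\|P_jU_W(t,0)u\|^2dt\le((M^*G_jM-G_j)u,u)+C\cE_j(u).
\]
\end{Prop}

\begin{proof}
Proposition \ref{P1} extends to $\Sigma^1$ by continuity. Integrate it along $U_W(t,0)u$ for $u\in\Sigma^1$, and use that $U_W$ is bounded for every $n_k$. This proves the claim with $M_W=U_W(T,0)$ in place of $M$, and it extends to $u\in L^2$. By \eqref{compact} and \eqref{Gn},
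\begin{align*}
|((M^*G_jM-M_W^*G_jM_W)u,u)|&\le C\sum_k\eta_kn_k(u)\big(n_k(G_jMu)+n_k(G_jM_Wu)\big)\\
&\le C\sum_{k\ge j}\eta_kn_k(u)^2+C\sum_{k<j}2^{-\delta(j-k)}\eta_k\big(n_k(u)^2+n_j(u)^2\big).
\end{align*}
This is at most $C\cE_j(u)$, because $\sum_{k<j}2^{-\delta(j-k)}\eta_k\le C\eta_j$.
\end{proof}

Now $\sum_j\cE_j(u)\le C\sum_k(k+1)\eta_kn_k(u)^2$. The right side is the form of a compact function of $\Lambda$, since $k\eta_k\to0$. Summing Propositions \ref{P2} and \ref{P1} over $j$ gives the two inequalities of Theorem \ref{T1}. \qed

\section{Resolvent estimates and scattering}

\subsection{Proof of Theorem \ref{T2}}

Put $\tilde G_j=\sum_l4^{-\delta|l-j|}G_l$. These operators are uniformly bounded on $L^2$ and on $\cB^*$. Sum Proposition \ref{P2} with the same weights. Using $n_j(u)\le Cn_j(U_W(t,0)u)$ and $(j-k)_+\le(l-k)_++|l-j|$, we obtain
\begin{equation}\label{key}
n_j(u)^2\le C((M^*\tilde G_jM-\tilde G_j)u,u)+C\cE_j(u).
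\end{equation}

Let $u\in L^2$ and $f\in\cB$ satisfy $Mu=\mu u+f$, with $|\mu|\le2$. Put $e=(\|u\|_{\cB^*}+\|f\|_{\cB})\|f\|_{\cB}$. Expanding $\|Mu\|^2=\|u\|^2$ gives $|1-|\mu|^2|\,\|u\|^2\le Ce$. Expanding $(\tilde G_jMu,Mu)$ in the same way, we see that the commutator term in \eqref{key} is at most $Ce$.

Let $N_j=\sup_{k\ge j}n_k(u)^2$. Splitting the error term at $k=j/2$ gives
\[
N_j\le Ce+\tau_jN_{\lceil j/2\rceil}+C2^{-\delta j/2}N_0,\qquad\tau_j=C\sum_{k\ge j/2}\eta_k\to0 .
\]
We have $\tau_j\le2^{-5}$ for all large $j$, so induction on $j$ yields
\begin{equation}\label{boot}
n_j(u)^2\le Ce+C(1+j)^{-4}\|u\|_{\cB^*}^2 .
\end{equation}

\emph{Eigenvalues.} With $f=0$, \eqref{boot} shows that every normalized eigenfunction satisfies $\|P_ju\|\le C(1+j)^{-2}$, with one constant $C$. Such functions form a precompact subset of $L^2$, so any orthonormal family of them is finite. They also belong to $\cB$, so $\Pc$ is bounded on $\cB$.

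\emph{Proof of (2).} Suppose that (2) fails. Then there are $\mu_n$ and $u_n\in{\rm Ran}\,\Pc$ with $\|u_n\|_{\cB^*}=1$ and $(M-\mu_n)u_n\to0$ in $\cB$. Necessarily $|\mu_n|\to1$. Along a subsequence, $\mu_n\to\mu$ and $P_ju_n$ converges for every $j$. Hence $u_n$ converges to some $u$ in $\Sigma^{-\delta}$, and $Mu=\mu u$ by \eqref{Ubound}.

By \eqref{boot}, $\|P_ju\|\le C(1+j)^{-2}$, so $u\in\cB\subset L^2$. Also by \eqref{boot}, for large $n$ the supremum defining $\|u_n\|_{\cB^*}$ is attained in a fixed finite set of indices. Hence $u\ne0$, and $u$ is an eigenfunction. But then $0=(u_n,u)\to\|u\|^2$ by dominated convergence, a contradiction.

\emph{Proof of (1) and (3).} Let $E$ be the spectral measure of $M$. By (2), the Poisson integral of $P_jE(\cdot)\Pc P_j$ is bounded, uniformly in $j$. So this measure has a bounded density. The ranges of the $\Pc P_j$ span a dense subspace of ${\rm Ran}\,\Pc$, and (1) follows. Moreover the Toeplitz matrix $(P_jM^{n-n'}\Pc P_j)_{n,n'}$ is bounded on $\ell^2({\bf Z};L^2)$. By the $TT^*$ argument,
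\begin{equation}\label{kato}
\sum_{n\in{\bf Z}}\|P_jM^n\Pc u\|^2\le C\|u\|^2 .
\end{equation}
The same bound holds with $n_j(\cdot)$ in place of $\|P_j\cdot\|$. With \eqref{shell} this proves (3).

\emph{Proof of (4).} Let $W=0$, and define the bounded operator $Z\ge0$ by $\|Zu\|^2=\sum_k\eta_kn_k(u)^2$. Apply \eqref{compact}, and apply \eqref{kato} both to $M$ and to $M_0$, which has no eigenvalues. We get
\begin{gather}
|((U_0(0,t)U(t,0)-1)u,v)|\le C\|Zu\|\|Zv\|,\qquad0\le t\le T,\label{w1}\\
\sum_{n\in{\bf Z}}\big(\|ZM^n\Pc u\|^2+\|ZM_0^nu\|^2\big)\le C\|u\|^2 .\label{w2}
\end{gather}
The rest is Kato's smooth perturbation argument. We have
\[
M_0^{-n-1}M^{n+1}-M_0^{-n}M^n=M_0^{-n}(M_0^{-1}M-1)M^n .
\]
By the Cauchy--Schwarz inequality, both $M_0^{-n}M^n\Pc$ and $\Pc M^{-n}M_0^n$ converge strongly as $n\to\pm\infty$. Also $(1-\Pc)M^{-n}M_0^n\to0$ strongly, since $1-\Pc$ has finite rank and $M_0^n\to0$ weakly. So $\mbox{s-}\lim M^{-n}M_0^n$ exists and has range ${\rm Ran}\,\Pc$. Finally, for $nT\le t\le(n+1)T$, \eqref{w1} gives
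\[
\|U(0,t)U_0(t,0)u-M^{-n}M_0^nu\|\le C\|ZM_0^nu\|\to0 .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{T3}}

Put $w=|V|^{1/2}+e^{-x^2}\in L^{2\kappa}$ and $\mathsf j=V/w^2$. Define $Z:L^2\to L^2((0,T);L^2)$ by $Zu=wU_0(t,0)u$. It is injective, and $\|Z\|\le C\|w\|_{L^{2\kappa}}$ by \eqref{str}. It is compact: this follows from \eqref{smooth} when $w\in C_0^\infty$, and by density in general.

The propagator $U$ is constructed as in \S3, with $w_\pm$ replaced by $w$ and $\delta$ by $0$. The operator $\mathcal Vf=\int_0^twU_0(t,s)wf(s)ds$ is retarded and has small norm on short intervals. So $1+i\mathcal V\mathsf j$ is invertible, and Duhamel's formula gives
\[
wU(t,0)u=(1+i\mathcal V\mathsf j)^{-1}Zu,\qquad M=M_0(1+Z^*SZ),\qquad S=-i\,\mathsf j(1+i\mathcal V\mathsf j)^{-1}.
\]
It also gives \eqref{w1}. We claim that
\begin{equation}\label{exp}
\|ZM_0^nZ^*\|\le Ce^{-c|n|}.
\end{equation}

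Let $n\ge0$, and first let $\kappa>2$. The kernel of $ZM_0^nZ^*$ is $wU_0(t+nT,s)w$. By \eqref{disp} and interpolation, its norm is at most $C\|w\|_{L^{2\kappa}}^2|\zeta(t+nT,s)|^{-1/\kappa}$. Up to a constant factor and a sign,
\[
\zeta(t+nT,s)=e^{\lambda nT}\zeta_-(s)\zeta_+(t)-e^{-\lambda nT}\zeta_+(s)\zeta_-(t).
\]
A solution $\zeta=\alpha_+\zeta_++\alpha_-\zeta_-$ with real $\alpha_\pm$ and $|\alpha_+|+|\alpha_-|=1$ satisfies $|\zeta|+|\zeta'|\ge c$ and $|\zeta''|\le C$ on $[0,T]$. Hence $\int_0^T|\zeta|^{-2/\kappa}dt\le C$. It follows that
\[
\int_0^T\!\!\int_0^T|\zeta(t+nT,s)|^{-2/\kappa}dt\,ds\le Ce^{-2\lambda nT/\kappa}\int_0^T|\zeta_-(s)|^{-2/\kappa}ds,
\]
which proves \eqref{exp}.

For general $\kappa$, fix $\kappa_1\in(1,\kappa)$ and split $w$ at a height $N\ge1$. The upper part has $L^{2\kappa_1}$ norm $O(N^{-\ep})$ for some $\ep>0$, and the lower part has $L^{2\kappa+2}$ norm $O(N)$. So $\|ZM_0^nZ^*\|\le CN^{-\ep}+CN^2e^{-cn}$. Taking $N=e^{cn/3}$ proves \eqref{exp} again. Negative $n$ follow by taking adjoints.

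Thus $F(\mu)=\sum_{n\ge1}\mu^nZM_0^nZ^*$ is analytic and compact in a disc of radius greater than $1$, and $F(0)=0$. For small $\mu$ the resolvent identity gives
\[
Z(1-\mu M)^{-1}Z^*=(1-F(\mu)S)^{-1}(ZZ^*+F(\mu)).
\]
By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, this function is meromorphic in that disc, with principal parts of finite rank. By the spectral theorem its poles on the unit circle are simple, and the residue at $\mu_0$ is $-\mu_0ZE(\{\bar\mu_0\})Z^*$.

Since $Z$ is injective, $M$ has finitely many eigenvalues, each of finite multiplicity. Moreover $Z(1-\mu M)^{-1}\Pc Z^*$ is analytic across the unit circle, so $\|ZM^n\Pc Z^*\|\le Ce^{-c'|n|}$. As ${\rm Ran}\,Z^*$ is dense, there is no singular continuous spectrum. The $TT^*$ argument gives \eqref{w2}, and with it the integral estimate. The wave operators are treated as above. \qed

\section{Models}

The notation of this section is independent of that of \S\S4--5.

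\subsection{Proof of Theorem \ref{T4}}

We switch the field away from the constant $\omega=1$ for a finite time, in such a way that the ground state returns exactly while the classical flow is squeezed. We work with radial functions, on which $L=0$. Fix an odd integer $\nu\ge n+3$. From here on $n$ is used as an index.

\medskip\noindent\emph{Step 1. The potential.}
On radial functions, $\mathsf H=\Lambda^2/2$ has eigenvalues $2n+1$ and eigenfunctions $e_n=\pi^{-1/2}L_n(x^2)e^{-x^2/2}$, where $L_n$ are the Laguerre polynomials. Let $\cX$ be the radial subspace of $\Sigma^{\nu+2}$, so that $\|g\|_\cX^2\asymp\sum(1+n)^{\nu+2}|(g,e_n)|^2$. For $\psi=|x|^\nu e_0$,
\[
(\psi,e_n)=\int_0^\infty s^{\nu/2}L_n(s)e^{-s}ds=\frac{\Gamma(1+\nu/2)\,\Gamma(n-\nu/2)}{\Gamma(-\nu/2)\,n!}.
\]
Hence $|(\psi,e_n)|\asymp(1+n)^{-1-\nu/2}$ for all $n\ge0$, and $\psi\in\Sigma^\nu\setminus\cX$. Define the Hilbert space $\cZ={\bf C}\psi\oplus\cX$.

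If $a\in C_0^\infty(\R^2)$ is radial, multiplication by $|x|^\nu a$ maps $\cX$ boundedly into $\cZ$. Indeed, for $g\in\cX\subset C^2$ write $ag=ce_0+g_1$ with $g_1(0)=0$. Since $g_1$ is radial, $g_1=O(|x|^2)$ and $\nabla g_1=O(|x|)$. This compensates the singularities $|x|^{-1}$ and $|x|^{-2}$ of the derivatives of $|x|^\nu$ of orders $\nu+1$ and $\nu+2$. So $|x|^\nu g_1\in\cX$ by Leibniz's rule.

Let $\chi\in C_0^\infty(\R^2)$ be radial and equal to $1$ near $0$. Put
\[
v_1=|x|^\nu\chi(x/R),\qquad v_\varrho(x)=\varrho^2v_1(\varrho x),\qquad v'=\partial_\varrho v_\varrho|_{\varrho=1}.
\]
By the preceding paragraph, $\varrho\mapsto v_\varrho$ is smooth with values in the bounded operators from $\cX$ to $\cZ$. As $R\to\infty$, $v'e_0-(\nu+2)\psi\to0$ in $\cX$. We fix $R$ so large that
\begin{equation}\label{bn}
b_n:=(v'e_0,e_n)\quad\text{satisfies}\quad|b_n|\ge c(1+n)^{-1-\nu/2}\quad\text{for all }n .
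\end{equation}
The potential will be $V=\ep v_1\in C^{\nu-1}$, with $\ep>0$ small.

Let $\phi$ be the ground state of $\mathsf H+\ep v_1$, normalized by $(\phi,e_0)=1$, and let $E=1+O(\ep)$ be its eigenvalue. The radial equation shows that near $0$, $\phi$ is a convergent power series in $|x|$ whose first odd power is $|x|^{\nu+2}$. Elsewhere $\phi$ is smooth, and it decays rapidly with all derivatives. Hence
\begin{equation}\label{conormal}
(x\cdot\nabla)^l(|x|^{2l'}\phi)\in\cX\qquad\text{for all }l,l'\ge0 .
\end{equation}
Let $\Pi$ be the projection onto $e_0^\perp$. From $\phi-e_0=-\ep(\mathsf H-E)^{-1}\Pi v_1\phi$ and $\cZ\subset\Sigma^\nu$ we get $\phi=e_0+O(\ep)$ in $\cX$.

\medskip\noindent\emph{Step 2. A moving frame.}
Let $\varrho(\tau)$ be a positive $C^2$ function. Put
\begin{equation}\label{lens}
t=\int_0^\tau\varrho^2,\qquad\omega^2=\varrho^{-3}(\varrho^{-1}+\partial_\tau^2\varrho^{-1}),\qquad
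u(t,x)=\varrho^{-1}\exp\Big(\frac{i\,\partial_\tau\varrho}{2\varrho^3}x^2-iE\tau\Big)\Psi(\tau,x/\varrho).
\end{equation}
This is the classical lens transform. A direct calculation shows that $\varrho e^{i\tau}$ solves \eqref{hill}, and that $i\partial_tu=H(t)u$ is equivalent to
\begin{equation}\label{Psi}
(i\partial_\tau-\mathsf H+E-\ep v_{\varrho(\tau)})\Psi=0 .
\end{equation}

For $\alpha\in\R$, the function $\varrho_\alpha=(e^\alpha\cos^2\tau+e^{-\alpha}\sin^2\tau)^{-1/2}$ gives $\omega^2\equiv1$. Let $\Phi_\alpha$ be the solution of \eqref{Psi} with $\varrho=\varrho_\alpha$ which corresponds to $u=e^{-iEt}\phi$. Then $\Phi_0=\phi$. By \eqref{conormal}, $(\alpha,\tau)\mapsto\Phi_\alpha(\tau)\in\cX$ is smooth.

Let $I=[0,2\pi]$, and let $H_I^\nu(\cdot)$ denote the functions in $H^\nu(\R;\cdot)$ supported in $I$. Put $\mathcal P=i\partial_\tau-\mathsf H+1$, and give
\[
\mathcal Y=\{g\in H_I^\nu(\cX):\mathcal Pg\in H_I^\nu(\cZ)\}
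\]
the graph norm. Choose a smooth $\theta$ with $\theta=0$ for $\tau\le1$ and $\theta=1$ for $\tau\ge2$. We look for a solution of \eqref{Psi} of the form
\[
\varrho=1+\theta(\varrho_\alpha-1)+w,\qquad\Psi=(1-\theta)\phi+(1+c)\theta\Phi_\alpha+g ,
\]
with $(g,w,c)\in\mathcal Y\times H_I^\nu(\R)\times{\bf C}$. The left side of \eqref{Psi} then equals
\begin{align*}
\mathcal F={}&\mathcal Pg+(E-1-\ep v_\varrho)g+i\theta'\big((1+c)\Phi_\alpha-\phi\big)\\
&+\ep(1-\theta)(v_1-v_\varrho)\phi+\ep(1+c)\theta(v_{\varrho_\alpha}-v_\varrho)\Phi_\alpha .
\end{align*}
Every term is supported in $I$, and $H^\nu(I)$ is an algebra. So near the origin, $\mathcal F$ is a $C^1$ map of $(g,w,c,\alpha)$ into $H_I^\nu(\cZ)$, and $\mathcal F(0)=0$. Its derivative in $(g,w,c)$ at the origin is
\[
\mathcal Pg+(E-1-\ep v_1)g+ic\theta'\phi-\ep wv'\phi .
\]
After $w$ is replaced by $w/\ep$, this operator converges in norm, as $\ep\to0$, to
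\[
\mathcal L(g,w,c)=\mathcal Pg+ic\theta'e_0-wv'e_0 .
\]

\medskip\noindent\emph{Step 3. $\mathcal L$ is onto.}
For $f\in H_I^\nu(\cZ)$ put
\[
g(\tau)=-i\int_0^\tau e^{-i(\tau-\tau')(\mathsf H-1)}f(\tau')d\tau',\qquad m_n(f)=\int e^{2in\tau}(f(\tau),e_n)d\tau .
\]
Then $\mathcal Pg=f$. We use the following smoothing effect, as in \cite{BL}:
\[
\sup_I\|g\|_\cX\le C\|f\|_{L^2(I;\cZ)}.
\]
For the $\cX$-component of $f$ this follows from unitarity. For the component $f_1(\tau)\psi$ it follows from $|(\psi,e_n)|\le C(1+n)^{-1-\nu/2}$ and Bessel's inequality $\sum_n|\int_0^\tau e^{2in\tau'}f_1d\tau'|^2\le C\|f_1\|_{L^2}^2$.

Apply this bound to $\partial_\tau^lf$ for $l\le\nu$. We find that $g\in H^\nu(I;\cX)$. Evaluating at $\tau=2\pi$ and using \eqref{bn}, we also find
\begin{equation}\label{mom}
\sum_{n\ge1}n^{2\nu}|m_n(f)/b_n|^2<\infty .
\end{equation}
If all $m_n(f)$ vanish, then $g=0$ for $\tau\ge2\pi$, and so $g\in\mathcal Y$.

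Given any $f$, choose a real $\beta\in C_0^\infty(0,2\pi)$ with $\sum_{l\in{\bf Z}}\beta(\tau+l\pi)=1$, and set
\[
w=-\frac2\pi\beta(\tau)\,{\rm Re}\sum_{n\ge1}\frac{m_n(f)}{b_n}e^{-2in\tau},\qquad c=-im_0(f).
\]
By \eqref{mom}, $w\in H_I^\nu(\R)$. All the moments $m_n$ of $f+wv'e_0-ic\theta'e_0$ vanish, so this function equals $\mathcal Pg$ for some $g\in\mathcal Y$. Thus $\mathcal L(g,w,c)=f$.

\medskip\noindent\emph{Step 4. The field.}
Surjectivity is stable under small perturbations, so we can fix $\ep>0$ for which the derivative of $\mathcal F$ is onto. By the implicit function theorem, $\mathcal F=0$ has a solution for each small $\alpha$, and this solution tends to $0$ with $\alpha$. Fix a small $\alpha\ne0$.

Then $\varrho\in C^{\nu-1}$ is close to $1$ in $C^2$. So \eqref{lens} defines a positive $\omega\in C^{\nu-3}$, which equals $1$ outside $[0,t_1]$, where $t_1=\int_I\varrho^2$. The corresponding solution $u$ equals $\phi$ at $t=0$, and is a multiple of $\phi$ for every $t\ge t_1$. For any $T>t_1$, extend $\omega|_{[0,T]}$ periodically. Then $\phi$ is an eigenfunction of $M$.

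It remains to choose $T$. We have $\zeta_1+i\zeta_2=\varrho e^{i\tau}$. For $t\ge t_1$, the matrix
\[
\mathsf T(t)=\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_1'&\zeta_2'\end{pmatrix}\in SL_2(\R)
\]
is $\mathsf T(t_1)$ multiplied on the left by a rotation through the angle $t-t_1$. Its first row has length $\varrho_\alpha\not\equiv1$, so $\mathsf T(t_1)$ is not orthogonal. Hence
\[
\max_{t>t_1}{\rm tr}\,\mathsf T(t)=(\|\mathsf T(t_1)\|_{\rm HS}^2+2)^{1/2}>2 .
\]
So $D>2$ for $T$ in an open interval, and $\zeta_2(T)\ne0$ except at isolated points of it. \qed

\subsection{Proof of Theorem \ref{T5}}

Let $D(\ep)$ be the discriminant of $\zeta''+(\omega^2+\ep)\zeta=0$. By Floquet theory \cite[\S12]{We}, the set $\{|D(\ep)|\le2\}$ is a union of nondegenerate closed intervals, on each of which $D(\ep)$ is strictly monotone. Since $|D(0)|\le2$, there are $\ep_n\to0$ with $D(\ep_n)=2\cos\theta_n$ and $\theta_n\in\pi({\bf Q}\setminus{\bf Z})$.

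Write $M[W]$ for the monodromy operator with potential $W$. The monodromy matrix of the equation with $\ep=\ep_n$ has finite order. So some power of $M[\ep_nx^2/2]$ has the form $e^{ia}e^{ibL}$ with $a,b\in\R$. Let $W$ be smooth, radial and equal to $\ep_nx^2/2$ for large $|x|$. By \eqref{compact}, on each eigenspace of $L$ the same power of $M[W]$ is a scalar plus a compact operator. Hence $M[W]$ has pure point spectrum. By Dirichlet's theorem on simultaneous approximation, $M[W]^N\to1$ strongly along some sequence $N\to\infty$.

Let $(f_i)$ be dense in $L^2$. Let $\chi$ be a smooth radial cutoff equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We define
\[
W_1=\ep_1x^2/2,\qquad W_{n+1}=W_n+(\ep_{n+1}-\ep_n)(1-\chi(x/r_n))\,x^2/2 ,
\]
with radii $r_n>2r_{n-1}$ chosen below and $r_0=1$. Whatever the radii, $W_n$ converges locally uniformly to a smooth radial $V$. It satisfies $V=W_n$ for $|x|\le r_n$, and
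\[
|\nabla^2V|\le C(|\ep_n|+|\ep_{n+1}|)\quad\text{for }r_n\le|x|\le r_{n+1}.
\]
So $\nabla^2V\to0$, and $|\nabla V|\le C_1\J x$ with $C_1$ independent of the radii.

Given $W_n$, choose $N_n\ge n$ with $\|(M[W_n]^{N_n}-1)f_i\|<1/n$ for $i\le n$. By the last assertion of Lemma \ref{L1}, we can then choose $r_n$ so large that these inequalities persist for every $W\in C^1$ which satisfies $|\nabla W|\le C_1\J x$ and equals $W_n$ on $\{|x|\le r_n\}$. In particular they hold for $V$. Thus $M[V]^{N_n}\to1$ strongly. By the Riemann--Lebesgue lemma, $M[V]$ has no absolutely continuous spectrum. \qed

\end{document}
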